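\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bin}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{The exact order of the consensus time of $h$-majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$h$-majority} dynamics, each of $n$ agents holds one of $k$ opinions. In every round, each agent samples $h$ agents at random and adopts a most frequent opinion in her sample. Recent work gives nearly optimal bounds on the number of rounds until all agents agree.

We determine the worst-case expected consensus time up to a \emph{constant} factor, for all $h\ge3$ and $k\ge 2$ with $\min\{h,k\}\le n^{1-\eps}$. With no limit on the number of opinions, it is $\Theta(\frac1h\sqrt{n/\ln n}+\ln n)$ for $h\le n^{1-\eps}$. In particular, it is $\Theta(\sqrt{n/\ln n})$ for the classical $3$-majority dynamics. For large samples it is sublogarithmic; for example, it is $\Theta(\ln n/\ln\ln n)$ when $h=k=\sqrt n$. The analysis builds on an idea from impartial selection: ties for the first place can be controlled through the hazard function of the binomial distribution.
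\end{abstract}

\section{Introduction}\label{sec:intro}

We consider \emph{consensus by sampling}, a basic problem in distributed computing and in the theory of opinion formation. There are $n$ agents, and each holds one of $k$ opinions. They have no leader, no identifiers, and no memory beyond their current opinion. In a round of the \emph{$h$-majority} dynamics, every agent inspects $h$ agents, drawn uniformly and independently, and switches to the opinion she sees most often. Ties are broken uniformly at random. The \emph{consensus time} is the number of rounds until a single opinion is left. We write $T(n,k,h)$ for its largest expected value over all initial configurations with at most $k$ opinions.

How much do larger samples help? The question goes back to Becchetti et al.~\cite{BCN17}, who proved a lower bound of $\Omega(k/h^2)$ for a range of parameters. For a decade, progress with many opinions was mostly confined to $h=3$. For that case, Shimizu and Shiraga~\cite{SS25} obtained upper bounds of $O(k\ln n)$ for $k=o(\sqrt n/\ln n)$ and of $O(\sqrt n\ln^2n)$ for all $k$, and a lower bound of $\Omega(\min\{k,\sqrt{n/\ln n}\})$. The case of general $h$ was posed as an open problem in~\cite{SS25,DDGN25,DejaVu}. Very recently, d'Amore, Rybicki, Shimizu, Shiraga, and Vacus~\cite{DRSSV26} obtained a nearly optimal trade-off between time and sample size. To our knowledge, the exact order of the consensus time has remained open, even for $h=3$.

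We approach the question with an idea from a different area. Caragiannis, Christodoulou, and Protopapas~\cite{CCP21} analyze an impartial selection mechanism that performs badly only when two candidates are nearly tied for the first place. They charge such a tie to outcomes in which the tied candidates have strictly more votes. The cost of this charging is governed by the \emph{hazard function} $\Pr[B=a]/\Pr[B\ge a]$ of a binomial variable $B$, which they bound by comparing one point mass with the run of point masses that follows it. The sample of an agent is a small election too, and its ties turn out to be exactly what slows $h$-majority down.

\subsection{Contribution and techniques}

Define
\[
\bar k=h\sqrt{\frac{n}{\ln n}},\qquad \kappa=\min\{k,\bar k\},\qquad
F=\frac{\kappa}{h^2}\ln\frac{e\bar k}{\kappa},\qquad
\Lambda=2+\frac hk+\frac{\ln h}{\ln(2+k/h)}.
\]
Our main result is that, for every fixed $\eps\in(0,1)$ and all $h\ge3$ and $2\le k\le n$ with $\min\{h,k\}\le n^{1-\eps}$,
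\begin{equation}\label{eq:main}
T(n,k,h)=\Theta\Big(1+F+\frac{\ln n}{\ln\Lambda}\Big).
\end{equation}
The hidden constants depend only on $\eps$. The upper bound is Theorem~\ref{thm:upper} and the lower bound is Theorem~\ref{thm:lower}. No initial bias is assumed. When both $h$ and $k$ are at least $n^{1-o(1)}$, we prove only an $O(\ln n)$ upper bound. Three special cases of (\ref{eq:main}) are as follows.
\begin{itemize}
\item The consensus time of $3$-majority is $\Theta\big(k\ln(2+\frac{n}{k^2\ln n})\big)$ for $k\le\sqrt{n/\ln n}$, and $\Theta(\sqrt{n/\ln n})$ for all larger $k$.
\item For $h\le n^{1-\eps}$, we have $T(n,n,h)=\Theta(\frac1h\sqrt{n/\ln n}+\ln n)$. Thus, $O(\ln n)$ expected rounds suffice from every configuration if and only if $h=\Omega(\sqrt n/\ln^{3/2}n)$.
\item For constants $a,b\in(0,1)$, $h=n^a$, and $k=n^b$, the consensus time is $\Theta(1)$ if $b<a$, it is $\Theta(\ln n/\ln\ln n)$ if $b=a$, and it is $\Theta(\ln n)$ if $a<b\le 2a$.
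\end{itemize}

The analysis has three parts. The first concerns one sample. A sample in which an opinion wins with margin $D$ over a rival contributes the $D$-th power of the ratio of their supports to the ratio of their winning probabilities (Lemma~\ref{lem:swap}). So, ties pull the two supports together, margin $1$ is neutral, and larger margins push them apart. Charging ties to larger margins, in the manner of~\cite{CCP21}, produces both the factor $h^2$ and the parameter $\Lambda$ in (\ref{eq:main}).

The second part is a potential function on pairs of opinions. It contracts whether the two opinions are tied, drifting apart, or close to extinction. Hence, symmetry breaking needs no separate phase. This potential gives a tight bound once some opinion has a large enough support.

The third part removes the remaining logarithmic factors, which requires looking beyond pairs. When polynomially many opinions compete, the luckiest of them gains about $\sqrt{\ln n}$ standard deviations. We show that this gain survives the interaction between the opinions and is then amplified. This is why the answer for $h=3$ lies \emph{below} $\sqrt n$.

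\subsection{Further related work}

The closest work is~\cite{DRSSV26}, and we claim no novelty for (\ref{eq:main}) read up to polylogarithmic factors. We know that preprint only in part and do not quote its logarithmic factors; estimates similar to Lemma~\ref{lem:drift} and Theorem~\ref{thm:large}(a) may well appear in it. Our claim is the order up to a constant factor.

Earlier bounds for $3$-majority appear in~\cite{BCN17,BCE17,GL18}, and D'Archivio~\cite{DAr26} describes its consensus time in terms of the largest initial support $M$. For general $h$ and a sufficient initial bias, d'Amore et al.~\cite{DDGN25} prove an $O(\ln n)$ bound when $h$ is at least a large multiple of $(n/M)\ln n$. D'Archivio et al.~\cite{DGGN26} prove an $O((1+n/(h^2M))\ln n)$ bound for all $h\ge3$, again under a bias condition. These two results also identify the winning opinion, which ours do not. Further lower bounds are given in~\cite{DejaVu,DGGN26b}. For two opinions, see~\cite{SS20} for bounds of order $\ln n/\ln h$ and~\cite{BP26} for limit laws. The area is surveyed in~\cite{survey}.

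Several of our steps have precedents. Tied wins are mapped to strict wins in~\cite{DDGN25}, for large samples. An inequality of the shape of Lemma~\ref{lem:drift} is proved for a different dynamics in~\cite{DejaVu}. Shimizu and Shiraga~\cite{SS25} also argue pair by pair. Summing the noise over many rounds before applying a tail bound comes from~\cite{GL18,CMRSS25,SS25}, and majorization is used to compare $3$-majority with the voter model in~\cite{BCE17}.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation and collects the probabilistic tools. Section~\ref{sec:ties} analyzes one sample. The upper bound is proved in Sections~\ref{sec:large} and~\ref{sec:small}, and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:open} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

A \emph{configuration} is a vector $x=(x_1,\dots,x_k)$ of non-negative integers with sum $n$. We call $x_i$ the \emph{support} of opinion $i$, say that $i$ is \emph{alive} if $x_i>0$, and set $p_i=x_i/n$. The counts $(X_1,\dots,X_k)$ in the sample of an agent are multinomial with parameters $h$ and $p$. Let $q_i$ be the probability that $i$ \emph{wins} the sample, i.e., that the agent adopts it. The next configuration $x'$ is multinomial with parameters $n$ and $q$. We write $y_i=nq_i$ for the expected next support and, if $i$ is alive, $g_i=y_i/x_i$ for its \emph{growth factor}. A dead opinion stays dead.

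The \emph{leader} $*$ is the opinion of largest support, with the smallest index in case of a tie. We set $M=x_*$ and $g=g_*$. The \emph{lag} of opinion $j$ is $d_j=M-x_j$, and we also set $\bar d_j=y_*-y_j$. The argument $t$ refers to the configuration after $t$ rounds. Throughout,
\[
\ell=\ln n,\qquad \nu=\frac n{h^2},\qquad \bar M=\sqrt{\nu\ell}=\frac n{\bar k},\qquad G(w)=\frac\nu w\ln\frac{ew}{\bar M}.
\]
The function $G$ is decreasing for $w\ge\bar M$, and $F=G(\max\{n/k,\bar M\})\le \bar k/h^2$.

We assume that $n$ exceeds a suitable constant. This is harmless: Section~\ref{sec:ties} shows that $q_*\ge p_*\ge 1/n$, so that $1\le T(n,k,h)\le n^n$ for every $h$.

\subsection{Tail inequalities}

\begin{lemma}\label{lem:tools}
The following statements hold.
\begin{itemize}
\item[(a)] Let $B\sim\bin(n,q)$ be binomial with mean $\mu$, and let $H(\theta)=\ln\E[e^{\theta(B-\mu)}]$. Then, $0\le H(\theta)\le\theta^2\mu$ for $|\theta|\le1$. If $q\le1/6$ and $0\le\theta\le1$, then $\mu/2\le H''(\theta)\le3\mu$, $0\le H'(\theta)\le3\theta\mu$, and $H(\theta)\ge\theta^2\mu/4$.
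\item[(b)] If $(B_1,\dots,B_m)$ is multinomial and the non-negative functions $f_i$ are all non-decreasing or all non-increasing, then $\E[\prod_if_i(B_i)]\le\prod_i\E[f_i(B_i)]$.
\item[(c)] If $Y$ is a sum of i.i.d.\ variables with values in $\{-1,0,1\}$ and $a\ge1$, then $\Pr[|Y|\le a]=O(a/\sqrt{\Var Y})$.
\end{itemize}
\end{lemma}

Part (a) follows from $H(\theta)\le\mu(e^\theta-1-\theta)$ and $H''(\theta)=n\tilde q(1-\tilde q)$, where $\tilde q=qe^\theta/(1-q+qe^\theta)$ lies in $[q,eq]$ for $0\le\theta\le1$. Part (b) is the negative association of the multinomial distribution~\cite{JP83}. Part (c) follows from the Berry--Esseen theorem~\cite[Section XVI.5]{Feller}.

Given a stopping time $\tau$, define the \emph{noise} of opinion $j$ as
\[
\xi_j(t)=\sum_{t'<\min\{t,\tau\}}\big(x_j(t'+1)-y_j(t')\big).
\]
Define $\xi_*(t)$ in the same way, using the leader of time $t'$ in the term for $t'$. These are martingales. For $t\le\tau$, the definitions give
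\begin{equation}\label{eq:path}
x_j(t)=x_j(0)+\xi_j(t)+\sum_{t'<t}\big(y_*(t')-M(t')\big)-\sum_{t'<t}\big(\bar d_j(t')-d_j(t')\big).
\end{equation}

\begin{lemma}\label{lem:noise}
Suppose that $y_j(t)\le b$ for all $j$ and all $t<\tau$. Then, $\E[\xi_*(t)^2]\le bt$, $\sum_j\E[\xi_j(t)^2]\le nt$, and $\Pr[|\xi_j(t)|\ge a]\le2e^{-a^2/(4bt)}$ for $0<a\le2bt$. If $b\ge4\ell$, then with probability at least $1-2n^{-2}$ we have $|\xi_j(t)|\le4\sqrt{bt\ell}$ for all $j$ and all $t\le n$.
\end{lemma}

\begin{proof}
The conditional variance of $x_j'$ is at most $y_j$, and $\sum_jy_j=n$. Lemma~\ref{lem:tools}(a) gives $\E[e^{\theta\xi_j(t)}]\le e^{\theta^2bt}$ for $|\theta|\le1$. Apply Markov's inequality with $\theta=\pm a/(2bt)$. The last claim is a union bound.
\end{proof}

\section{Warming up: ties in a single sample}\label{sec:ties}

In this section, $i$ and $j$ are two distinct alive opinions with $x_i\ge x_j$. Let $\beta=x_j/x_i$, and let $D=X_i-X_j$ be the \emph{margin}. We write $\Pr_i$ and $\E_i$ for probability and expectation conditioned on $i$ winning the sample. Under this conditioning, $D\ge0$.

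\begin{lemma}\label{lem:swap}
We have $q_j/q_i=\E_i[\beta^D]$ and, hence, $g_j/g_i=\E_i[\beta^{D-1}]$.
\end{lemma}

\begin{proof}
Exchanging the counts of $i$ and $j$ is a bijection on count vectors. It multiplies the probability of a vector by $\beta^D$ and turns the winning chance of $i$ into that of $j$.
\end{proof}

Let $\pi(a,b)=\Pr_i[X_i=a,X_j=b]$. Given the counts of all other opinions, $X_i$ is binomial. Moreover, moving one vote from $j$ to $i$ cannot lower the winning chance of $i$. Therefore,
\begin{equation}\label{eq:shift}
\pi(a+1,b-1)\ge\frac{b}{(a+1)\beta}\,\pi(a,b)\qquad\text{for }a\ge b\ge1.
\end{equation}
When $a=b$ and $i$ can win, the move raises its winning chance to $1$. Before the move, this chance was at most $1/2$. If $a=1$, it was $1/h\le1/3$, since all sampled opinions were distinct. In both cases, $\pi(a+1,a-1)\ge\frac4{3\beta}\pi(a,a)$. Summing over $a\ge1$, we get
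\begin{equation}\label{eq:tie}
{\Pr}_i[D=0]\le\tfrac34\,\beta\,{\Pr}_i[D=2].
\end{equation}

\begin{lemma}\label{lem:drift}
$\displaystyle g_i\cdot\frac{x_i-x_j}{20(x_i+\nu)}\le g_i-g_j\le\frac{x_i-x_j}{2\nu}$.
\end{lemma}

\begin{proof}
Let $P=\Pr_i[D\ge2]$. By Lemma~\ref{lem:swap} and (\ref{eq:tie}),
\[
1-\frac{g_j}{g_i}=\E_i[1-\beta^{D-1}]\ge(1-\beta)\Big(P-\frac{\Pr_i[D=0]}\beta\Big)\ge\frac{(1-\beta)P}4.
\]
To bound $P$, we charge the wins with margin $1$ as well. Inequality (\ref{eq:shift}) gives $\sum_{a\ge2}\pi(a,a-1)\le3P$. Let $u_m$ be the probability that $m$ draws show distinct opinions, none of which is $i$ or $j$. Then, $q_i\pi(1,0)=p_iu_{h-1}$ and $q_i\pi(2,0)\ge\binom h2p_i^2u_{h-2}$. Since $u_{h-1}\le u_{h-2}$ and $\binom h2\ge h^2/3$, we obtain $\pi(1,0)\le3\nu P/x_i$. Adding up all cases,
\[
1\le P\Big(1+\frac34+3+\frac{3\nu}{x_i}\Big)\le5P\cdot\frac{x_i+\nu}{x_i}.
\]
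This proves the first inequality.

For the second, use $1-\beta^{D-1}\le(D-1)(1-\beta)$, which holds for all integers $D\ge0$, and $D-1\le\binom{X_i}2$. They give
\[
g_i-g_j\le(1-\beta)\frac{q_i}{p_i}\,\E_i\Big[\binom{X_i}2\Big]\le\frac{1-\beta}{p_i}\binom h2p_i^2\le\frac{x_i-x_j}{2\nu}.\qedhere
\]
\end{proof}

So, larger supports have larger growth factors. As $\sum_jp_jg_j=1$, it follows that $y$ majorizes $x$ and that, for every alive $j$,
\begin{equation}\label{eq:growth}
1\le g\le1+\frac M{2\nu},\qquad 1-\frac M{2\nu}\le g_j\le g.
\end{equation}
Furthermore, $\bar d_j=gd_j+(g-g_j)x_j$, where the last term is $0$ for a dead opinion. Hence, for every $j$,
\begin{equation}\label{eq:lag}
\Big(1+\frac{x_j}{20(M+\nu)}\Big)d_j\le\bar d_j\le\Big(1+\frac M\nu\Big)d_j.
\end{equation}

When $\Lambda$ is large, we need to know that all small margins are rare. The next proof adapts the hazard function argument of~\cite{CCP21}.

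\begin{lemma}\label{lem:hazard}
If $\Lambda$ exceeds a suitable absolute constant, then for every integer $1\le m\le\Lambda^{1/4}$,
\[
{\Pr}_i[D<m]\le\frac{60m}{\Lambda^{1/4}}+\frac1{\Lambda g_i}.
\]
\end{lemma}

\begin{proof}
Let $A=\lceil\sqrt\Lambda\rceil$ and $R=\lfloor\Lambda^{1/4}\rfloor\ge10$. First consider a pair $(a,b)$ with $a\ge A$ and $0\le a-b<m$. In each of $R$ successive applications of (\ref{eq:shift}), the factor is at least $\frac{a-2R}{a+R}\ge1-\frac3R$. Thus,
\[
\pi(a+u,b-u)\ge(1-3/R)^R\,\pi(a,b)\ge e^{-4}\pi(a,b)\qquad\text{for }u=1,\dots,R.
\]
Sum over $u$ and over all such pairs. Any term on the left appears at most $m$ times, since $(a,b)$ is determined by $a+b$ and $a-b$. We get $\Pr_i[D<m,\,X_i\ge A]\le e^4m/R\le60m\Lambda^{-1/4}$.

It remains to show that $\Pr_i[X_i<A]\le1/(\Lambda g_i)$. If $h/k\ge\sqrt\Lambda$, this probability is $0$ by the pigeonhole principle. Otherwise, the definition of $\Lambda$ gives $\ln(2+k/h)\le2\ln h/\Lambda$ and, in particular, $\ln h\ge\Lambda/3$.

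Generate the draws as uniform points of $[0,1]$, which is split into intervals of lengths $p_1,\dots,p_k$. Since $\sum_v\lfloor2kp_v\rfloor\ge k$, there are $k$ disjoint cells of length $1/(2k)$, each inside one interval. Among $h-1$ points, a given cell receives exactly $A$ with probability at least $\gamma=(h/(4kA))^Ae^{-h/k}$. Using $h/k<\sqrt\Lambda$, we have
\[
\ln(k\gamma)\ge\ln k-A\ln(2+k/h)-A\ln(4A)-\frac hk\ge\Big(1-\frac{2A}\Lambda\Big)\ln h-O(\sqrt\Lambda\ln\Lambda)\ge\frac{\ln h}2.
\]
By Lemma~\ref{lem:tools}(b), the probability that no opinion appears at least $A$ times in $h-1$ draws is at most $(1-\gamma)^k\le e^{-\sqrt h}$. If $i$ wins with $X_i<A$, then some draw shows $i$, and this event occurs for the other $h-1$ draws. So, $q_i\Pr_i[X_i<A]\le hp_ie^{-\sqrt h}\le p_i/\Lambda$.
\end{proof}

\section{Large supports and the pair potential}\label{sec:large}

We now bound the consensus time when some opinion starts with a large support.

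\begin{theorem}\label{thm:large}
The following hold for every initial configuration with at most $k$ opinions.
\begin{itemize}
\item[(a)] If $M(0)\ge\ell$, consensus is reached within $t^*=O(\ell+\ell\nu/M(0))$ rounds with probability at least $1-4t^*/M(0)-1/n$.
\item[(b)] If $k\le n^{1-\eps/2}$ and $\Lambda$ exceeds a suitable absolute constant, consensus is reached within $O(1+\ell/\ln\Lambda)$ rounds with probability $1-o(1)$.
\end{itemize}
\end{theorem}

We normalize the supports by a non-decreasing substitute for $M$. Let $W(0)=M(0)$ and $W(t+1)=\max\{g(t)W(t),M(t+1)\}$. Call time $t$ \emph{good} if $M(t)\ge W(t)/2$.

\begin{lemma}\label{lem:good}
The times $0,\dots,t$ are all good with probability at least $1-4t/M(0)$.
\end{lemma}

\begin{proof}
Let $U=1-M/W$ and $\zeta=(x'_*-y_*)/(gW)$. The next value of $U$ satisfies $0\le U'\le\max\{0,U-\zeta\}$. Given the present, $\zeta$ has mean $0$ and variance at most $1/W\le1/M(0)$. Thus, $U^2$ starts at $0$ and grows by at most $1/M(0)$ per round in expectation. Stop at the first time that is not good, when $U^2>1/4$, and apply Markov's inequality.
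\end{proof}

Let $\psi(z)=(1+z^2)^{-1/2}$. We need four elementary properties.

\begin{lemma}\label{lem:psi}
For all real $z$ and $u$:
\begin{itemize}
\item[(i)] $\psi(\lambda z)\le\psi(z)/\lambda$ for $0<\lambda\le1$;
\item[(ii)] $\psi(z+u)\le(1+|u|)\psi(z)$;
\item[(iii)] $\psi(z+u)\le\psi(z)+\psi'(z)u+\psi(z)u^2$;
\item[(iv)] $\psi(z+u)\le\psi(z)+\psi'(z)u-u^2/8+18u^4$ if $|z|\le1/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate. Part (ii) holds because $1/\psi$ is $1$-Lipschitz and at least $1$. Differentiation gives $|\psi'|\le\psi/2$ and $\psi''\le\psi/3$. So, (iii) follows from Taylor's theorem and (ii) when $|u|\le2$, and directly from (ii) when $|u|>2$. Finally, $\psi''\le-1/4$ on $[-1/2,1/2]$, which gives (iv) for $|u|\le1/4$. For $|u|>1/4$, (iv) follows from (iii).
\end{proof}

The potential is $\Phi=\sum_{i<j}Z_{ij}$, where
\[
Z_{ij}=\frac{x_ix_j}{W^3}\,\psi\Big(\frac{x_i-x_j}{\sigma}\Big).
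\]
The scale $\sigma=\sigma(W)$ is different in the two parts of the theorem. In both, $\sigma\ge1$ and $\sigma(W)/W$ is non-increasing.

Fix a good time and two distinct alive opinions with $x_i\ge x_j$. Let $Q=\E[Z'_{ij}]/Z_{ij}$, where the expectation is over the next round. Write $W'=ugW$ with $u\ge1$. Then, $\sigma(W')\le ug\sigma$, and Lemma~\ref{lem:psi}(i) gives
\[
Z'_{ij}\le\frac{x'_ix'_j}{(gW)^3}\,\psi\Big(\frac{x'_i-x'_j}{g\sigma}\Big).
\]
Let $Y$ be a sum of $n-2$ independent variables, each equal to $1$ with probability $q_i$, to $-1$ with probability $q_j$, and to $0$ otherwise. Expanding $x'_ix'_j$ as a sum over ordered pairs of agents, we see that $\E[x'_ix'_jf(x'_i-x'_j)]=n(n-1)q_iq_j\E[f(Y)]$ for every function $f$. Write $Y/(g\sigma)=\bar z+\eta$ with $\E[\eta]=0$, and set
\[
z=\frac{x_i-x_j}\sigma,\qquad\hat z=z+\Big(1-\frac{g_j}{g_i}\Big)\frac{x_j}\sigma\ge z,\qquad r=\frac{g_j}{g^2}\le1,\qquad v=\Var\eta.
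\]
Then, $\bar z=(1-\frac2n)\frac{g_i}g\hat z$. Using Lemma~\ref{lem:psi}(i) once more, we obtain
\begin{equation}\label{eq:Q}
Q\le r\cdot\frac{g_i}g\cdot\frac{\E[\psi(\bar z+\eta)]}{\psi(z)}\le\Big(1+\frac4n\Big)\,r\cdot\frac{\psi(\hat z)}{\psi(z)}\cdot\frac{\E[\psi(\bar z+\eta)]}{\psi(\bar z)}.
\end{equation}
Each summand of $Y$ has variance $q_i+q_j-(q_i-q_j)^2\in[2q_j,2q_i]$. Therefore,
\begin{equation}\label{eq:v}
\frac{rx_j}{\sigma^2}\le v\le\frac{2W}{\sigma^2}.
\end{equation}

\begin{lemma}\label{lem:contract1}
Let $M(0)\ge\ell$, $\rho=W/(\nu+W)$, and $\sigma^2=K(\nu+W)$ for a large enough constant $K$. Then, $Q\le1-\Omega(\rho)$.
\end{lemma}

\begin{proof}
Since $\ell\le W\le2n$, we have $4/n\le12\rho/\ell=o(\rho)$. By (\ref{eq:v}), $v\le2\rho/K$. So, (\ref{eq:Q}) and Lemma~\ref{lem:psi}(iii) give
\[
Q\le\Big(1+\frac{4\rho}K\Big)\,r\cdot\frac{\psi(\hat z)}{\psi(z)}.
\]
This proves the lemma, for large $K$, whenever $r$ or $\psi(\hat z)/\psi(z)$ is at most $1-c\rho$ for a constant $c>0$ that does not depend on $K$.

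If $x_j\le M/2$, Lemma~\ref{lem:drift} for the leader and $j$ yields $r\le g_j/g\le1-\rho/80$. So, assume that $x_j>M/2\ge W/4$. Lemma~\ref{lem:drift} for $i$ and $j$ then yields $\hat z\ge(1+\rho/80)z$. If $z\ge1/8$, it follows that $\psi(z)^2/\psi(\hat z)^2\ge1+\rho/2600$. If $z<1/8$ and $\hat z\ge1/4$, then $\psi(\hat z)/\psi(z)<0.98$.

In the remaining case, $0\le\bar z\le\hat z<1/4$, and the contraction comes from the noise. The centered summands of $\eta$ have absolute value at most $2/\sigma$. Hence, $\E[\eta^4]\le3v^2+4v/\sigma^2\le10v/K$. For large $K$, Lemma~\ref{lem:psi}(iv) gives $\E[\psi(\bar z+\eta)]\le(1-v/10)\psi(\bar z)$. By (\ref{eq:v}), $v\ge r\rho/(4K)$. Inequality (\ref{eq:Q}) now yields
\[
Q\le\Big(1+\frac4n\Big)\,r\Big(1-\frac{r\rho}{40K}\Big)\le(1+o(\rho))\Big(1-\frac\rho{40K}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:contract2}
Let $L$ exceed a suitable absolute constant, with $L^{40}\le\Lambda$ and $L^2\le M(0)$, and let $\sigma=\sqrt W/L$. Then, $Q=O(L^{-1/2})$.
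\end{lemma}

\begin{proof}
Now $v\le2L^2$, so (\ref{eq:Q}) and Lemma~\ref{lem:psi}(ii) give
\begin{equation}\label{eq:Q2}
Q\le6Lr\,\psi(\hat z)/\psi(z).
\end{equation}
We are done if $r\le L^{-2}$. Assume otherwise, so that $g_i\ge g_j\ge g_j/g>L^{-2}$. Let $m=\lceil L^4\rceil$. By Lemma~\ref{lem:hazard}, $\Pr_i[D\le m]\le L^{-3}$.

We claim that $x_j\ge(1-L^{-3})M$. Suppose that $x_j<M$, and apply Section~\ref{sec:ties} to the leader and $j$. Again $\Pr_*[D\le m]\le L^{-3}$, so Lemma~\ref{lem:swap} and (\ref{eq:tie}) give
\[
L^{-2}<g_j/g\le2L^{-3}+(x_j/M)^m.
\]
Hence, $(x_j/M)^m\ge L^{-3}$ and $1-x_j/M\le3\ln L/m\le L^{-3}$, as claimed.

Return to the pair $i,j$, for which $1-\beta\le L^{-3}$. By (\ref{eq:tie}), the margins $D\le m$ have a non-negative total contribution to $\E_i[1-\beta^{D-1}]$. Thus,
\[
1-\frac{g_j}{g_i}\ge\frac{1-\beta^m}2\ge\frac{1-e^{-L^3(1-\beta)}}2\ge\frac{L^3(1-\beta)}4,
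\]
and so $\hat z\ge L^3z/8$. If $z\ge1$, then (\ref{eq:Q2}) gives $Q=O(L^{-2})$.

If $z<1$, we use the first inequality in (\ref{eq:Q}). Since $x_j\ge W/4$, (\ref{eq:v}) gives $v\ge rL^2/4$. By Lemma~\ref{lem:tools}(c),
\[
Q\le\sqrt2\,r\Big(L^{-1/2}+\Pr\big[|Y|\le g\sigma\sqrt L\big]\Big)=O\big(rL^{-1/2}+r\sqrt{L/v}\big)=O(L^{-1/2}).\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:large}. Initially, $\Phi\le n^2$. At a good time without consensus, $\Phi\ge(2n)^{-4}$. Suppose that $Q\le\lambda$ for all pairs of alive opinions at all good times. By Markov's inequality, the probability that the times $0,\dots,t$ are good and there is no consensus at time $t$ is at most $16n^6\lambda^t$. This is at most $1/n$ for some $t^*=O(1+\ell/\ln(1/\lambda))$. Lemma~\ref{lem:good} adds $4t^*/M(0)$ to the failure probability.

For part (a), Lemma~\ref{lem:contract1} and $W\ge M(0)$ allow $\lambda=1-\Omega\big(M(0)/(\nu+M(0))\big)$. For part (b), note that $M(0)\ge n/k\ge n^{\eps/2}$. Lemma~\ref{lem:contract2} with $L=\min\{\Lambda^{1/40},n^{\eps/4}\}$ allows $\lambda=L^{-1/4}$.\qed

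\section{Small supports and the general upper bound}\label{sec:small}

\begin{theorem}\label{thm:upper}
For all $h\ge3$ and $2\le k\le n$, we have $T(n,k,h)=O(F+\ell)$. If $\min\{h,k\}\le n^{1-\eps}$, then $T(n,k,h)=O(1+F+\ell/\ln\Lambda)$. Both bounds on the consensus time also hold with probability $1-o(1)$.
\end{theorem}

Two lemmas take the process to a configuration where Theorem~\ref{thm:large}(a) is strong enough. The first shows that random fluctuations alone let the largest support grow by $\Omega(\ell)$ agents per round on average.

\begin{lemma}\label{lem:start}
Let $\ell^2\le w\le n^{0.9}$. From any configuration, with probability $1-o(1)$, we have $M(t)\ge w$ for some $t=O(w/\ell)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time with $y_*\ge2w$. By Chebyshev's inequality, $M(\tau+1)\ge w$ with probability at least $1-2/w$. So, it suffices to bound $\tau$. Before $\tau$, all $x_j$ and $y_j$ are less than $2w$.

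Set $\alpha=\ell/(100w)$ and $\theta=\alpha^2w/4$, and define
\[
\phi(u)=\sum_{m\ge0}\frac{\theta^mu^{m+1}}{m!\,(m+1)!},\qquad S=\sum_j\phi(x_j).
\]
For $u\ge0$, we have $u\phi''(u)=\theta\phi(u)$ and $1\le\phi'(u)\le e^{2\sqrt{\theta u}}\le e^{\alpha(w+u)/2}$. As $e^{\alpha w}=n^{0.01}$, it follows that $S(0)\ge n$ and that $S(t)\le n^{1.02}$ for $t<\tau$.

Consider one round before $\tau$. All central moments of $x'_j$ are non-negative, because this is true of Bernoulli variables with mean at most $1/2$ and is preserved by independent sums. All derivatives of the entire function $\phi$ are non-negative at $y_j$. Its Taylor series therefore gives
\[
\E[\phi(x'_j)]\ge\phi(y_j)+\tfrac14y_j\phi''(y_j)=(1+\theta/4)\phi(y_j).
\]
Since $\phi$ is convex and $y$ majorizes $x$, we conclude that $\E[S']\ge(1+\theta/4)S$.

For the variance, write $\zeta=x'_j-y_j$. The bound on $\phi'$ and Lemma~\ref{lem:tools}(a) give
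\[
\Var\phi(x'_j)\le n^{0.03}\,\E[\zeta^2(1+e^{\alpha\zeta})]\le n^{0.03}\Big(y_j+\big(H''(\alpha)+H'(\alpha)^2\big)e^{H(\alpha)}\Big)=O(n^{0.03}y_j),
\]
where we used $\alpha^2y_j\le1$. By Lemma~\ref{lem:tools}(b), the covariances are non-positive, so $\Var S'=O(n^{1.03})$.

Consequently, $(1+\theta/4)^{-t}S(t)\ge n+N(t)$ for $t\le\tau$, where $N$ is a martingale with $N(0)=0$ and $\Var N(t)=O(tn^{1.03})$. Take $t=\lceil\ell/\theta\rceil=O(w/\ell)$, so that $(1+\theta/4)^t\ge n^{0.2}$. If $\tau>t$, then $N(t)\le-n/2$. This has probability $O(tn^{-0.97})=o(1)$.
\end{proof}

The second lemma bounds the time that the largest support needs to double. Let $\delta=10^{-6}$.

\begin{lemma}\label{lem:double}
Let $M(0)=w$, where $\max\{e\bar M,\ell^2\}\le w\le\min\{\delta\nu,n^{0.9}\}$. With probability $1-O(\ell^{-1/2})$, we have $M(t)\ge2w$ for some $t=O(G(w))$.
\end{lemma}

\begin{proof}
Let $\rho=w/\nu\le\delta$, and note that $\rho\bar M^2=w\ell$. Let $\tau$ be the first time with $M\notin(w/2,2w)$. Before $\tau$, (\ref{eq:growth}) and (\ref{eq:lag}) give
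\begin{equation}\label{eq:local}
(1-\rho)x_j\le y_j\le3w,\qquad0\le\bar d_j-d_j\le2\rho d_j,\qquad\bar d_j\ge\Big(1+\frac\rho{100}\Big)d_j\ \text{ if }x_j\ge\frac w4.
\end{equation}
Set $m=\lceil\delta/\rho\rceil$, $a=\sqrt{wm\ell}$, and $s=a/1600$. Then, $\delta\le\rho m\le2\delta$ and $\sqrt\delta\bar M\le a\le\sqrt{2\delta}\bar M$. Call a configuration \emph{separated} if at most $n/(w\sqrt\ell)$ opinions have lag at most $s$.

\medskip\noindent\emph{Step 1: reaching a separated configuration.} If the initial configuration is separated, set $t_0=0$. Otherwise, set $t_0=m$. We show that, with probability $1-O(\ell^{-1/2})$, either $\tau\le m$ or the configuration at time $m$ is separated.

Let $J=\{j:d_j(0)\le s\}$, so that $|J|>n^{0.1}/\sqrt\ell$. Let $\theta=\ell/(20a)\le1/2$. For $j\in J$, define
\[
V_j=\exp\Big(\theta\xi_j(m)-\sum_{t<\min\{m,\tau\}}H_{j,t}(\theta)\Big),
\]
where $H_{j,t}$ is the function of Lemma~\ref{lem:tools}(a) for $\bin(n,q_j(t))$. Conditioning round by round and using Lemma~\ref{lem:tools}(a) and (b), we get
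\[
\E[V_j]=1,\qquad\E[V_iV_j]\le1\ \ (i\ne j),\qquad\E[V_j^2]\le e^{12\theta^2wm}=n^{0.03}.
\]
With probability $1-O(\ell^{-1/2})$, all three of the following events occur.
\begin{itemize}
\item Some $i\in J$ has $V_i\ge1/2$. This is Chebyshev's inequality for the average of the $V_j$, whose variance is at most $n^{0.03}/|J|$.
\item $|\xi_j(t)|\le7a$ for all $j$ and all $t\le m$. This is Lemma~\ref{lem:noise}.
\item At most $n/(w\sqrt\ell)$ opinions have $\xi_j(m)\ge s$. By Lemma~\ref{lem:noise}, their expected number is at most $nm/s^2=O(n/(w\ell))$.
\end{itemize}
Assume these events and $\tau>m$. For $t\le m$, let
\[
u_j(t)=\xi_j(t)-d_j(0)-\sum_{t'<t}\big(\bar d_j(t')-d_j(t')\big)\le\xi_j(t).
\]
By (\ref{eq:path}), $d_j(t)=\max_vu_v(t)-u_j(t)$. For $j\in J$, the largest lag $d^{\max}_j$ up to time $m$ therefore satisfies $d^{\max}_j\le14a+s+4\delta d^{\max}_j$. So, $d^{\max}_j\le30a\le w/8$. This has two consequences for $j\in J$: the sum in the definition of $u_j(m)$ is at most $120\delta a\le s$, and $y_j(t)\ge w/4$ for all $t<m$.

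For the opinion $i$ with $V_i\ge1/2$, the lower bound on $H$ in Lemma~\ref{lem:tools}(a) now gives
\[
\xi_i(m)\ge\frac{\theta wm}{16}-\frac{\ln2}\theta=\frac a{320}-\frac{20a\ln2}\ell\ge4s.
\]
Hence, $u_i(m)\ge2s$. Every opinion $j$ with $d_j(m)\le s$ thus has $\xi_j(m)\ge u_j(m)\ge s$. By the third event, the configuration is separated.

\medskip\noindent\emph{Step 2: amplifying the lags.} Condition on $\tau>t_0$ and on a separated configuration at time $t_0$. For $t\ge t_0$, let $s_t=\min\{w/8,\,s(1+\rho/100)^{t-t_0}\}$. Let $t_1$ be the first time with $s_t=w/8$, and let $t_2=t_1+\lceil3000/\rho\rceil$. Since $s=\Theta(\bar M)$, we have $t_2=O(G(w))$. With $f(z)=\max\{0,1-z\}^2$, define
\[
\Gamma(t)=\sum_jf\big(d_j(t)/s_t\big).
\]
Then, $\Gamma(t_0)\le n/(w\sqrt\ell)$.

Consider a time $t$ with $t_0\le t<\tau$. The next lag of $j$ is at least $x'_*-x'_j$, which has mean $\bar d_j$ and variance at most $6w$. At most $4n/w$ opinions have $x_j\ge w/4$. For these, $\bar d_j/s_{t+1}\ge d_j/s_t$ by (\ref{eq:local}). As $f$ is non-increasing and $f'$ is $2$-Lipschitz, the term of such an opinion grows by at most $6w/s_t^2$ in expectation. Any other opinion has $\bar d_j>w/4$. Its next term is at most $1$, and is non-zero only if $x'_*$ or $x'_j$ deviates from its mean by at least $w/16$. By Lemma~\ref{lem:noise}, this has probability $e^{-\Omega(w)}\le1/s_t^2$.

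So, $\Gamma$ grows by at most $25n/s_t^2$ per round in expectation. Up to time $t_2$, these increments sum to $O(n/(\rho s^2))=O(n/(w\ell))$. By optional stopping and Markov's inequality, with probability $1-O(\ell^{-1/2})$,
\begin{equation}\label{eq:Gamma}
\Gamma(t)\le\frac n{16w}\qquad\text{for }t_0\le t\le\min\{t_2,\tau\}.
\end{equation}

\medskip\noindent\emph{Step 3: the leader grows.} Assume (\ref{eq:Gamma}) and let $t_1\le t<\min\{t_2,\tau\}$. At most $n/(4w)$ opinions have lag at most $w/16$, and they hold at most $n/2$ agents. Lemma~\ref{lem:drift} gives $g-g_j\ge d_j/(25\nu)$ for alive $j$. Hence,
\begin{equation}\label{eq:gain}
g-1=\sum_jp_j(g-g_j)\ge\rho/800.
\end{equation}
Now drop the conditioning. For all $t\le\tau$, we have
\[
M(t)\ge w+\sum_{t'<t}(g(t')-1)M(t')+\xi_*(t).
\]
By Kolmogorov's inequality, $|\xi_*(t)|\le w/4$ for all $t\le t_2$, except with probability $48t_2/w=O(G(w)/w)=O(1/\ell)$. On this event, $\tau\le t_2$ implies $M(\tau)\ge3w/4$ and therefore $M(\tau)\ge2w$. If instead $\tau>t_2$ and Steps 1 and 2 succeed, then (\ref{eq:gain}) gives $M(t_2)\ge\frac{3w}4+\frac{3000}{800}\cdot\frac w2>2w$, a contradiction.
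\end{proof}

It remains to combine the pieces into a proof of Theorem~\ref{thm:upper}. Let
\[
w_0=\max\{n/k,\,e\bar M,\,\ell^2\},\qquad w_1=\min\{w_0\ell,\,\delta\nu,\,n^{0.9}\}.
\]
Note that $\nu/w_0\le G(w_0)\le F$.

First, we reach $M\ge w_0$. This holds from the start if $w_0=n/k$. Otherwise, it takes $O(w_0/\ell)$ rounds by Lemma~\ref{lem:start}. Here, $w_0/\ell$ equals either $\ell$ or $e^2\nu/w_0=O(F)$.

Next, we apply Lemma~\ref{lem:double} repeatedly, as long as $M<w_1$. There are at most $\lceil\log_2\ell\rceil$ applications, so they all succeed with probability $1-o(1)$. Their total duration is of order at most
\[
\sum_{u\ge0}G(2^uw_0)\le\sum_{u\ge0}\frac{u+1}{2^u}\,G(w_0)=O(F).
\]

Now $M\ge\max\{w_0,w_1\}$. Theorem~\ref{thm:large}(a) gives consensus within $O(\ell+\ell\nu/M)$ further rounds. The term $\ell\nu/M$ is at most $F$ if $w_1=w_0\ell$, and it is $O(\ell)$ if $w_1=\delta\nu$. If $w_1=n^{0.9}$, then $w_0\ge n^{0.9}/\ell$, so $\ln(w_0/\bar M)=\Omega(\ell)$ and the term is $O(G(w_0))=O(F)$. In all three cases, the failure probability is $O(\ell/M+\ell\nu/M^2)+1/n=O(1/\ell)$.

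So, from every configuration with at most $k$ opinions, consensus is reached within $O(F+\ell)$ rounds with probability $1-o(1)$. The number of opinions never increases, and restarting the argument after a failure gives the same bound in expectation.

Finally, let $\min\{h,k\}\le n^{1-\eps}$. If $k>n^{1-\eps/2}$, then $h\le n^{1-\eps}$ and $\Lambda\le3+2/\eps$. Thus, either $\Lambda=O(1)$ and the bound just proved suffices, or Theorem~\ref{thm:large}(b) applies, again with restarts.\qed

\section{A lower bound for $h$-majority}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $\min\{h,k\}\le n^{1-\eps}$, then $T(n,k,h)=\Omega(1+F+\ell/\ln\Lambda)$.
\end{theorem}

In the next two lemmas, the process starts from a \emph{balanced} configuration, in which each of the $k$ opinions has support $\lfloor w\rfloor$ or $\lceil w\rceil$ for $w=n/k$. We follow the spread $\Delta=\max_jd_j$. It starts at $\Delta(0)\le1$ and equals $n$ at consensus. At all times, $w\le M\le w+\Delta$.

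\begin{lemma}\label{lem:lb1}
If $200\bar M\le w\le\nu$, the consensus time is $\Omega(G(w))$ with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}
The assumption implies $\nu\ge\ell$ and, hence, $\bar M\ge\ell$. Let $\rho=w/\nu\le1$, and let $\tau$ be the first time with $\Delta>w/2$. Before $\tau$, (\ref{eq:growth}) and (\ref{eq:lag}) give $y_j\le3w$ and $0\le\bar d_j-d_j\le2\rho\Delta$. By Lemma~\ref{lem:noise}, with probability $1-O(1/n)$ we have $|\xi_j(t)|\le7\sqrt{wt\ell}=7\bar M\sqrt{\rho t}$ for all $j$ and all $t\le n$. Subtracting two instances of (\ref{eq:path}), we get
\[
\Delta(t)\le1+14\bar M\sqrt{\rho t}+2\rho\sum_{t'<t}\Delta(t')\qquad\text{for }t\le\min\{\tau,n\}.
\]
Since $2\rho\sum_{t'<t}e^{4\rho t'}\le e^{4\rho t}/2$, induction gives $\Delta(t)\le30\bar Me^{4\rho t}$. So, $\tau$ exceeds $\frac1{4\rho}\ln\frac w{60\bar M}$. This quantity is less than $n$ and is $\Omega(G(w))$.
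\end{proof}

\begin{lemma}\label{lem:lb2}
If $k\le n^{1-\eps/2}$, the consensus time is $\Omega(1+\ell/\ln\Lambda)$ with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}
Let $A=\lceil12\Lambda\rceil$, and consider a configuration with $\Delta\le w/(4A)$. Then, $p_*\le2/k$. The definition of $\Lambda$ gives $kA/(2eh)\ge2+k/h$ and $(2+k/h)^A\ge h$. Therefore,
\[
\E[X_*\one\{X_*>A\}]=hp_*\Pr[\bin(h-1,p_*)\ge A]\le hp_*\Big(\frac{2eh}{kA}\Big)^A\le p_*\le q_*.
\]
It follows that $\E_*[X_*]\le A+1$. Let $j\ne*$ be an opinion of smallest support. Then, $y_j$ is the smallest expected support, so $y_j\le w$. By Lemma~\ref{lem:swap} and $1-\beta^D\le(1-\beta)X_*$,
\[
y_*-y_j\le(A+1)\frac\Delta M\,y_*\le\frac{y_*}2.
\]
Hence, $y_*\le2w\le2M$, and the same inequality gives $y_*-y_j\le4A\Delta$.

By Lemma~\ref{lem:noise} for a single round, $\Delta'\le4A\Delta+12\sqrt{w\ell}$ with probability at least $1-2n^{-2}$. By induction, with probability $1-O(1/n)$, we have $\Delta(t)\le12\sqrt{w\ell}\,(5A)^t$ for as long as this bound is at most $w/(4A)$. As $w\ge n^{\eps/2}$, the consensus time is $\Omega(\ell/\ln\Lambda)-O(1)$. It is also at least $1$, and the lemma follows.
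\end{proof}

To prove Theorem~\ref{thm:lower}, recall that $T(n,k,h)$ is non-decreasing in $k$ by definition. The bound $\Omega(1+\ell/\ln\Lambda)$ is Lemma~\ref{lem:lb2} if $k\le n^{1-\eps/2}$. Otherwise, $h\le n^{1-\eps}$, and we apply that lemma with $\lfloor n^{1-\eps/2}\rfloor$ opinions. For this number of opinions the parameter $\Lambda$ is $O(1)$, and we get $\Omega(\ell)$.

It remains to prove the bound $\Omega(F)$. If $\kappa\ge400h^2$, apply Lemma~\ref{lem:lb1} with $k'=\min\{k,\lfloor\bar k/200\rfloor\}$ opinions. Since $\kappa/400\le k'\le\kappa$, its assumptions hold and $G(n/k')\ge F/400$.

If $\kappa<400h^2$, we check that $F=O(1+\ell/\ln\Lambda)$, so that there is nothing more to prove. For $h\ge n$, we have $F\le\bar k/h^2\le1$. For $h<n$, we have $F=O(\kappa\ell/h^2)$. When $k\ge h^{3/2}$, this is $O(\ell)$ and $\Lambda\le5$. When $k<h^{3/2}$, it is $O(\ell/\sqrt h)$ and $\Lambda\le2h$.\qed

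\section{Open problems}\label{sec:open}

Our bounds do not match when both $h$ and $k$ are at least $n^{1-o(1)}$. Theorem~\ref{thm:upper} gives $O(\ln n)$ rounds there, but the supports can be so small that one round of noise already separates them. What is the right order in this range?

We have not tried to optimize constants. It is natural to ask whether the consensus time of $3$-majority from $n$ distinct opinions, divided by $\sqrt{n/\ln n}$, converges in probability. It would also be interesting to determine the exact order for asynchronous updates. Section~\ref{sec:ties} concerns a single sample and applies to that model without change.

\end{document}
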